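\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Parabolic implosion for skew-products]{A short proof of parabolic implosion for skew-products tangent to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Astorg and Boc Thaler on the convergence of high iterates of a skew-product tangent to the identity to generalized Lavaurs maps, with the exact value of the phase. We subtract from the orbit an explicit real solution of a Riccati equation, and we estimate the difference by variation of constants. Neither parabolic curves nor approximate Fatou coordinates are needed.
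\end{abstract}

\maketitle

\section{Introduction}

Let $P(z,w)=(p(z),q(z,w))$ be a holomorphic skew-product of $\C^2$ whose expansion at the origin is
\begin{equation}\label{map1}
\left\{
\begin{array}{l}
p(z)=z-z^2+az^3+O(z^4),\\
q(z,w)=w+w^2+bz^2+b_{0,3}w^3+b_{3,0}z^3+O(\|(z,w)\|^4).
\end{array}
\right.
\end{equation}
Both $p$ and $q_0:=q(0,\cdot)$ have a parabolic fixed point at $0$, and we call $\bcal_p$ and $\bcal_{q_0}$ the corresponding basins. Above an orbit of $p$ in $\bcal_p$, the map $P$ acts by smaller and smaller perturbations of $q_0$. These can carry a point from the incoming petal of $q_0$ to the outgoing one, across the region known as the \emph{eggbeater}. For a perturbation that does not vary with time, this is the parabolic implosion of Lavaurs \cite{Lav}. Versions for skew-products were used to construct wandering Fatou components in \cite{ABDPR,ABP}. The maps \eqref{map1} were treated by Astorg and Boc Thaler \cite{ABT}, who deduced from their Lavaurs-type theorem the existence of wandering domains of rank one and of new topological invariants. The purpose of this paper is to give a simpler proof of that theorem.

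\subsection{Parabolic implosion}

We suppose throughout that $b>\frac14$, and we set
\begin{equation}\label{eq:c}
c:=\frac{\sqrt{4b-1}}{2},\qquad \alpha_0:=e^{\pi/c},\qquad \beta_0:=(b_{0,3}-a)(\alpha_0-1).
\end{equation}
We write $\phi^\iota_p$, $\phi^\iota_{q_0}$ for the incoming Fatou coordinates and $\psi^o_{q_0}=(\phi^o_{q_0})^{-1}$ for the outgoing Fatou parametrization, normalized as in Subsection \ref{subsec:fatou}. The next two definitions come from \cite{ABT}.

\begin{defi}
For $\alpha,\sigma\in\C$, the generalized Lavaurs map is the function on $\bcal_p\times\bcal_{q_0}$ given by
$$
\lcal(\alpha,\sigma;z,w):=\psi^o_{q_0}\left(\alpha\phi^\iota_{q_0}(w)+(1-\alpha)\phi^\iota_p(z)+\sigma\right).
$$
\end{defi}

\begin{defi}
Let $\alpha>1$ and $\beta\in\R$. The phases of a strictly increasing sequence $(n_k)_{k\geq0}$ of positive integers are the numbers $\sigma_k:=n_{k+1}-\alpha n_k-\beta\ln n_k$. When they are bounded, $(n_k)_{k\geq 0}$ is called $(\alpha,\beta)$-admissible.
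\end{defi}

\begin{mainthm}[Astorg--Boc Thaler]
Suppose that $P$ satisfies \eqref{map1} with $b>\frac14$ and $\beta_0\in\R$. For every $(\alpha_0,\beta_0)$-admissible sequence $(n_k)_{k\geq 0}$, with phases $\sigma_k$, we have
$$
P^{n_{k+1}-n_k}(p^{n_k}(z),w)=\left(0,\lcal(\alpha_0,\Gamma+\sigma_k;z,w)\right)+o(1)\qquad(k\to+\infty)
$$
uniformly on compact subsets of $\bcal_p\times\bcal_{q_0}$, where
\begin{multline}\label{eq:Gamma}
\Gamma:=(\alpha_0-1)\left(\frac{a-b_{0,3}+b_{3,0}}{2b}+a+\frac{1-b_{0,3}}{2}+(b_{0,3}-1)\ln c\right)\\
+(b_{0,3}-a)\frac{\pi}{c}+\alpha_0(1-b_{0,3})J,\qquad J:=\int_0^{\pi/c}e^{-u}\ln\sin(cu)\,du.
\end{multline}
\end{mainthm}

\subsection{The method and earlier work}

The proof in \cite{ABT} starts from two parabolic curves given by Hakim's theorem. It builds a logarithmic coordinate from them, corrects it by solving a linear PDE so that the dynamics becomes almost a translation, and compares the result with the true Fatou coordinates after about $n_k^\nu$ iterates, where $\frac12<\nu<\frac23$. Approximate Fatou coordinates of this kind appear earlier in \cite{BSU,ABDPR,ABP}. They are also the tool of the two closest recent works. Boc Thaler \cite{BT} extends the Main Theorem beyond skew-products along the same lines. Astorg and Bianchi \cite{AB} treat $n$ successive additive perturbations of size $\pi^2/n^2+O(n^{-3})$; in our situation the perturbation changes by a factor $\alpha_0^2$ during the passage.

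The argument below uses none of these constructions. Its motivation is the following. Since $p^j(z)\sim1/j$, the second coordinate of an orbit should follow an equation
$$
w'=w^2+B/t^2+E(t),
$$
with $B$ close to $b$ and $E$ small. If $v=-s'/s$ is a solution for $E=0$, then $x:=s^2(w-v)$ satisfies
$$
x'=s^2E+x^2/s^2.
$$
We choose $B$ and $s$ so that $n_k$ and $n_{k+1}$ are \emph{exactly} two consecutive zeros of $s$. Then the term $x^2/s^2$ contributes little, provided we stay at a large fixed distance $m$ from these zeros, and the variation of $x$ is the integral of an explicit function. The $m$ iterates left out at each end converge to $q_0^m$ by continuity.

Several of these ideas are not new. Modelling the passage by a Riccati equation is customary in the study of intermittency \cite{PM}, and $\int s^2E$ is a Melnikov-type integral produced by variation of constants. For perturbations of the M\"obius map $w/(1-w)$, Vivas \cite{Viv} and Huneycutt, Sandberg-Clark and Vivas \cite{HSV} reduce the problem to a linear recurrence of order two, which they compare with an explicit one. The weight $s^2$ is the counterpart of the weight $2\sin^2(\pi x)$ in the phase formula of \cite{AB}. We also keep from \cite{ABDPR,ABT} the division of the orbit into three parts. The only result we use without proof is the classical existence of Fatou coordinates for a single map in one variable.

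\subsection*{Structure of the paper}
Section \ref{sec:error} recalls Fatou coordinates, defines the model orbit $v$ and the error function $E$, and evaluates $\int s^2E$. Section \ref{sec:proof} compares the true orbit with $v$ and proves the Main Theorem.

\section{Fatou coordinates and the error function}\label{sec:error}

\subsection{Fatou coordinates}\label{subsec:fatou}

Let $f(w)=w+w^2+(1+\kappa)w^3+O(w^4)$ be an entire function. We need the following standard facts (see \cite[\S10]{Mil} and \cite[Appendix A]{ABDPR}). On the parabolic basin $\bcal_f$ we have $f^m(w)\sim-1/m$ locally uniformly, and there is a holomorphic function $\phi_f^\iota$ with $\phi^\iota_f\circ f=\phi^\iota_f+1$. On a petal $\{|w-r|<r\}$ there is a univalent function $\phi^o_f$, whose inverse extends to an entire function $\psi_f^o$ with $f\circ\psi^o_f(X)=\psi^o_f(X+1)$. The additive constants are fixed by
$$
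\phi^\iota_f(w)=-\frac1w-\kappa\log(-w)+o(1),\qquad \phi^o_f(w)=-\frac1w-\kappa\log w+o(1),
$$
as $w\to0$ with $|\arg(-w)|\leq\frac\pi4$ and $|\arg w|\leq\frac\pi4$ respectively. The case of $p$ reduces to this one: $\phi_p^\iota(z):=\phi_f^\iota(-z)$ with $f(w)=-p(-w)$. These normalizations are the ones under which $\Gamma$ is computed in \cite{ABT}. From now on, $\kappa:=b_{0,3}-1$.

\begin{lem}
As $m\to+\infty$, locally uniformly in $w\in\bcal_{q_0}$, $z\in\bcal_p$ and $X\in\C$, we have
\begin{gather}
q_0^m(w)=-\frac1m+\frac{\phi^\iota_{q_0}(w)-\kappa\ln m+o(1)}{m^2},\label{eq:in}\\
p^m(z)=\frac1m-\frac{\phi^\iota_p(z)+(1-a)\ln m+o(1)}{m^2},\label{eq:base}\\
q_0^m\left(\frac1m+\frac{X-\kappa\ln m}{m^2}\right)=\psi^o_{q_0}(X)+o(1).\label{eq:out}
\end{gather}
\end{lem}

\begin{proof}
We have $\phi^\iota_{q_0}(w)+m=\phi^\iota_{q_0}(q_0^m(w))=-1/q_0^m(w)+\kappa\ln m+o(1)$. Solving for $q_0^m(w)$ gives \eqref{eq:in}, and the same argument for $-p(-w)$ gives \eqref{eq:base}. At the point to which $q_0^m$ is applied in \eqref{eq:out}, the value of $\phi^o_{q_0}$ is $X-m+o(1)$. The image of that point is therefore $\psi^o_{q_0}(X+o(1))$.
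\end{proof}

\subsection{The model orbit}\mbox{}

\medskip
{\bf Notation:} We fix a compact set $K\subset\bcal_p\times\bcal_{q_0}$. For $(z,w)\in K$ and $k$ large we write
$$
n:=n_k,\qquad N:=n_{k+1}=\alpha_0n+\beta_0\ln n+\sigma_k,\qquad Z:=\phi^\iota_p(z).
$$
From now on all estimates are uniform on $K$, and $o(\cdot)$ refers to $k\to+\infty$. For real $t\in(n,N)$ we let
$$
d(t):=\min(t-n,N-t).
$$
Note that $t\asymp n$ and $1/n=O(1/d)$. Unless we say otherwise, the constants in $O(\cdot)$ and $\asymp$ depend only on $P$, $K$ and $\sup_k|\sigma_k|$.

\medskip
Let $\gamma:=\pi/\ln(N/n)$ and $B:=\gamma^2+\frac14$. Since $b=c^2+\frac14$ and $\ln(N/n)=\frac\pi c+\ln\big(1+\frac{\beta_0\ln n+\sigma_k}{\alpha_0n}\big)$, we have
\begin{equation}\label{eq:B}
\gamma=c+O\left(\frac{\ln n}{n}\right),\qquad n(b-B)=\frac{2c^3}{\pi\alpha_0}(\beta_0\ln n+\sigma_k)+o(1).
\end{equation}

\begin{defi}
For $t\in(n,N)$ let $u:=\ln(t/n)\in(0,\pi/\gamma)$, and put
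$$
S:=\frac{\sin(\gamma u)}{\gamma},\qquad h:=\frac12+\gamma\cot(\gamma u),\qquad s(t):=\sqrt{nt}\,S,\qquad v(t):=-\frac{s'(t)}{s(t)}=-\frac ht.
$$
We call $v$ the model orbit.
\end{defi}

The identity $1+\cot^2=1/\sin^2$ gives
\begin{equation}\label{eq:riccati}
h^2-h+B=\frac1{S^2}=-\frac{dh}{du},\qquad\text{and hence}\qquad v'=v^2+\frac B{t^2}.
\end{equation}
We have $S\asymp\min(\ln\frac tn,\ln\frac Nt)\asymp d/n$. This yields the first two of the estimates
\begin{equation}\label{eq:size}
s\asymp d,\qquad v=O(d^{-1}),\qquad v^{(i)}=O(d^{-i-1})\quad(i=1,2,3),
\end{equation}
and the others follow from the equation for $v'$ and its derivatives. Finally, the formulas for $s$ and $v$ show that for fixed $m\geq1$ and $k\to+\infty$,
\begin{equation}\label{eq:ends}
v(n+m)\to-\frac1m,\quad s(n+m)^2\to m^2,\quad v(N-m)\to\frac1m,\quad s(N-m)^2\to\frac{m^2}{\alpha_0}.
\end{equation}

\subsection{The error function}

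The function $E$ below is the leading part of the defect $q(p^j(z),v(j))-v(j+1)$, as we will see in \eqref{eq:diff}.

\begin{defi}
For $t\in(n,N)$ let $g(t):=s(t)^2E(t)$, where
$$
E(t):=\kappa v(t)^3-\frac{Bv(t)}{t^2}+\frac{b-B}{t^2}+\frac{B+b_{3,0}-2bZ-2b(1-a)\ln t}{t^3}.
$$
\end{defi}

Where $d\geq2$, the estimates \eqref{eq:B} and \eqref{eq:size} give $E=O(d^{-3}+n^{-3}\ln n)=O(d^{-3}\ln d)$, and likewise $E'=O(d^{-4}\ln d)$. Therefore
\begin{equation}\label{eq:g}
g=O(d^{-1}\ln d),\qquad g'=s^2(E'-2vE)=O(d^{-2}\ln d).
\end{equation}

The constants $\beta_0$ and $\Gamma$ come from the following exercise in integration.

\begin{lem}\label{lem:integral}
For each fixed $m\geq1$,
$$
\alpha_0\int_{n+m}^{N-m}g(t)\,dt=(1-\alpha_0)Z+\Gamma+\sigma_k+\kappa(\alpha_0-1)\ln m+o(1).
$$
\end{lem}

\begin{proof}
In this proof the error terms may depend on $m$. We substitute $t=ne^u$. The new endpoints satisfy $u_0\sim\frac mn$ and $\frac\pi\gamma-u_1\sim\frac m{\alpha_0n}$. With $\av F:=\alpha_0\int_{u_0}^{u_1}e^{-u}S^2F\,du$, the left-hand side equals
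\begin{multline}\label{eq:sum}
\av{t^3E}=-\kappa\av{h^3}+B\av{h+1}+n(b-B)\av{e^u}\\
+\big(b_{3,0}-2bZ-2b(1-a)\ln n\big)\av1-2b(1-a)\av u.
\end{multline}
Consider the elementary integral
$$
I(\lambda):=\int_0^{\pi/c}e^{-\lambda u}\,\frac{\sin^2(cu)}{c^2}\,du=\frac{2(1-\alpha_0^{-\lambda})}{\lambda(\lambda^2+4c^2)},
$$
and recall that $1+4c^2=4b$. By \eqref{eq:B}, up to errors $O(\frac{\ln n}n)$, the numbers $\av{e^u}$, $\av1$ and $\av u$ are respectively
$$
\alpha_0I(0)=\frac{\pi\alpha_0}{2c^3},\quad \alpha_0I(1)=\frac{\alpha_0-1}{2b},\quad -\alpha_0I'(1)=\frac1{2b}\left((\alpha_0-1)\Big(1+\frac1{2b}\Big)-\frac\pi c\right).
$$
Next, $e^{-u}S^2(h-1)$ is the derivative of $\frac12e^{-u}S^2$, so $\av h=\av1+o(1)$. Multiplying the first identity of \eqref{eq:riccati} by $h+1$ gives $h^3=(h+1)/S^2+(1-B)h-B$, whence
$$
\av{h^3}=\alpha_0\int_{u_0}^{u_1}e^{-u}\gamma\cot(\gamma u)\,du+(\alpha_0-1)\left(\frac32+\frac{1-2b}{2b}\right)+o(1).
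$$
After an integration by parts, the first term on the right becomes
$$
\alpha_0\Big[e^{-u}\ln\sin(\gamma u)\Big]_{u_0}^{u_1}+\alpha_0J+o(1)=\ln\frac{cm}{\alpha_0n}-\alpha_0\ln\frac{cm}{n}+\alpha_0J+o(1).
$$
Thus \eqref{eq:sum} is equal, up to $o(1)$, to
\begin{multline*}
-\kappa\left((\alpha_0-1)\Big(\frac12+\frac1{2b}-\ln\frac{cm}n\Big)-\frac\pi c+\alpha_0J\right)+(\alpha_0-1)+\beta_0\ln n+\sigma_k\\
+(\alpha_0-1)\Big(\frac{b_{3,0}}{2b}-Z-(1-a)\ln n\Big)-(1-a)\left((\alpha_0-1)\Big(1+\frac1{2b}\Big)-\frac\pi c\right).
\end{multline*}
The coefficient of $\ln n$ is $\beta_0-(\alpha_0-1)(\kappa+1-a)=0$. The terms in $Z$, $\sigma_k$ and $\ln m$ are the announced ones, and the remaining terms add up to \eqref{eq:Gamma}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

{\bf Notation:} We index the orbit so that it starts at time $n$, and we rescale its distance to the model:
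$$
(z_j,w_j):=P^{j-n}(p^n(z),w),\qquad x_j:=s(j)^2\big(w_j-v(j)\big)\quad(n<j<N).
$$
We also put $X:=\alpha_0\phi^\iota_{q_0}(w)+(1-\alpha_0)Z+\Gamma+\sigma_k$, which is bounded. Since $z_N=p^N(z)\to0$, what we have to prove is that $w_N=\psi^o_{q_0}(X)+o(1)$.

\begin{prop}[One step]\label{prop:step}
If $d(j)\geq3$ and $|x_j|\leq d(j)^{1/4}$, then, uniformly in $j$,
$$
x_{j+1}-x_j=\int_j^{j+1}g(t)\,dt+O\big(d(j)^{-3/2}\big)+o(1/n).
$$
\end{prop}

\begin{proof}
Write $d,s,v$ for the values at $j$, and note that $d(t)\asymp d$ on $[j,j+1]$. By \eqref{eq:size} we have $\delta:=w_j-v=O(d^{-7/4})$, and both $z_j$ and $w_j$ are $O(d^{-1})$. So \eqref{map1} and \eqref{eq:base} give
$$
w_{j+1}=v+v^2+b_{0,3}v^3+(1+2v)\delta+\frac b{j^2}+\frac{b_{3,0}-2bZ-2b(1-a)\ln j}{j^3}+O(d^{-7/2})+o(n^{-3}).
$$
Taylor's formula, together with \eqref{eq:riccati} and \eqref{eq:size}, gives
$$
v(j+1)=v+\left(v^2+\frac B{j^2}\right)+\left(v^3+\frac{Bv}{j^2}-\frac B{j^3}\right)+O(d^{-4}).
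$$
Subtracting, we find
\begin{equation}\label{eq:diff}
w_{j+1}-v(j+1)=(1+2v)\delta+E(j)+O(d^{-7/2})+o(n^{-3}).
\end{equation}
We multiply this by $s(j+1)^2=s^2\exp\big(-2\int_j^{j+1}v(t)\,dt\big)=s^2\big(1-2v+O(d^{-2})\big)$ and obtain
$$
x_{j+1}=\big(1+O(d^{-2})\big)x_j+\big(1+O(d^{-1})\big)g(j)+O(d^{-3/2})+o(1/n).
$$
The proposition now follows from $|x_j|\leq d^{1/4}$ and \eqref{eq:g}.
\end{proof}

We cut the orbit at the times $n+m$ and $N-m$, where $m$ is a large integer that does not depend on $k$. For quantities depending on $m$, $k$ and $(z,w)$, we write
$$
A\approx A'\qquad\text{if}\qquad\lim_{m\to+\infty}\ \limsup_{k\to+\infty}\ \sup_K|A-A'|=0.
$$

\subsection{Entering the eggbeater}

For $j\geq n$, the maps $q(z_j,\cdot)$ tend to $q_0$ locally uniformly as $k\to+\infty$. Hence $w_{n+m}\to q_0^m(w)$ for fixed $m$, and $x_{n+m}\to m^2\big(q_0^m(w)+\frac1m\big)$ by \eqref{eq:ends}. In view of \eqref{eq:in},
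\begin{equation}\label{eq:enter}
x_{n+m}\approx\phi^\iota_{q_0}(w)-\kappa\ln m.
\end{equation}

\subsection{Passing through the eggbeater}

For $n+m\leq j\leq N-m$, the value of $x_j$ predicted by Proposition \ref{prop:step} is
$$
G_j:=x_{n+m}+\int_{n+m}^jg(t)\,dt.
$$
By \eqref{eq:enter} and Lemma \ref{lem:integral},
\begin{equation}\label{eq:G}
\alpha_0G_{N-m}\approx X-\kappa\ln m.
\end{equation}

\begin{lem}\label{lem:pass}
There is a constant $C$, independent of $m$, with the following property. If $m$ is large and $k$ is large in terms of $m$, then for $n+m\leq j\leq N-m$,
$$
|x_j-G_j|\leq Cm^{-1/2}\qquad\text{and}\qquad|x_j|\leq d(j)^{1/4}.
$$
\end{lem}

\begin{proof}
By \eqref{eq:enter} and \eqref{eq:G}, both $G_{n+m}$ and $G_{N-m}$ are $O(\ln m)$. Integrating the bound $g=O(d^{-1}\ln d)$ from whichever of $n+m$ and $N-m$ is nearer to $j$, we get $|G_j|\leq C_1\ln^2d(j)$, with $C_1$ independent of $m$.

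We now argue by induction on $j$. Suppose that $|x_i|\leq d(i)^{1/4}$ for $n+m\leq i<j$, an empty condition when $j=n+m$. There are $O(n)$ such indices, and $d(i)$ takes each integer value $\ell\geq m$ at most twice. Summing Proposition \ref{prop:step} over them gives
$$
|x_j-G_j|\leq O\Big(\sum_{\ell\geq m}\ell^{-3/2}\Big)+o(1)\leq Cm^{-1/2},
$$
where neither $C$ nor the required size of $k$ depends on $j$. Hence $|x_j|\leq C_1\ln^2d(j)+C$. Since $d(j)\geq m$, this is at most $d(j)^{1/4}$ when $m$ is large.
\end{proof}

\subsection{Exiting the eggbeater}

Define $Y$ by
$$
w_{N-m}=\frac1m+\frac{Y-\kappa\ln m}{m^2}.
$$
For fixed large $m$, Lemma \ref{lem:pass} shows that $x_{N-m}$ stays bounded as $k\to+\infty$. By \eqref{eq:ends}, $w_{N-m}$ stays bounded too, and $Y-\kappa\ln m=\alpha_0x_{N-m}+o(1)$. The same lemma gives $x_{N-m}\approx G_{N-m}$, so $Y\approx X$ by \eqref{eq:G}.

\subsection{Conclusion}

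As on entering, the last $m$ fiber maps tend to $q_0$, so that $w_N=q_0^m(w_{N-m})+o(1)$ for fixed large $m$. Since $X$ is bounded and $Y\approx X$, we may apply \eqref{eq:out}:
$$
w_N\approx q_0^m\left(\frac1m+\frac{Y-\kappa\ln m}{m^2}\right)\approx\psi^o_{q_0}(Y)\approx\psi^o_{q_0}(X).
$$
The two ends of this chain do not depend on $m$. Their difference therefore tends to $0$ as $k\to+\infty$, uniformly on $K$. Since $\psi^o_{q_0}(X)=\lcal(\alpha_0,\Gamma+\sigma_k;z,w)$, the Main Theorem is proved.\qed

\begin{rem}
The applications to topological invariants and to historic behaviour in \cite{ABT} also use the fact that the orbit stays near the origin during the passage. This is contained in Lemma \ref{lem:pass}, which together with \eqref{eq:size} gives $w_j=O(1/d(j))$ for $n+m\leq j\leq N-m$.
\end{rem}

\end{document}
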